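\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\esp}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{(#1\,|\,#2)}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{{\bf The Lax-Milgram theorem for Hilbert $\wt{\C}$-modules:
a proof without projections}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Lax-Milgram theorem of Garetto and Vernaeve directly from the
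definition of a Hilbert $\wt{\C}$-module. One quadratic inequality, used at two
values of a parameter, replaces the Cauchy-Schwarz inequality and the theory of
orthogonal projections. An example shows that the hypothesis of an edged range
cannot be omitted. We also give a short derivation of the existence theorems for
variational problems with basic forms.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Hilbert modules over the ring $\wt{\C}$ of Colombeau generalized numbers were
introduced by Garetto and Vernaeve \cite{GV} as a setting for variational
problems with singular data. Their theory leads to the following version of the
theorem of Lax and Milgram \cite{LM}. Let $g$ be a continuous $\wt{\C}$-linear
operator with edged range on a Hilbert $\wt{\C}$-module $\G$, and let
$a(u,v)=\inner{u}{g(v)}$ be coercive. Then for every $f\in\G$ exactly one
$u\in\G$ satisfies $a(v,u)=\inner{v}{f}$ for all $v\in\G$
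\cite[Theorem 6.2]{GV}. The purpose of this paper is to simplify the proof of
this result.

The proof in \cite{GV}, the only one known to us, shows that $g(\G)$ is closed
and has trivial orthogonal complement. Since $\wt{\C}$ has zero divisors and
$\wt{\R}$ is only partially ordered, the tools for this argument have to be built
first. Closedness is obtained from a Cauchy-Schwarz inequality and a cancellation
lemma for non-invertible numbers \cite[Proposition 2.2, Lemma 2.19]{GV}. The
passage from $g(\G)^\perp=\{0\}$ to $g(\G)=\G$ requires a projection theorem, the
variational characterization of the projection and the resulting orthogonal
decomposition
\cite[Theorem 2.10, Proposition 2.15, Corollaries 2.16 and 2.17]{GV}. The later
Lax-Milgram theorem of \cite{EFMM}, for modules over $W^*$-algebras, also rests
on an orthogonal decomposition.

We use none of these tools. An explicit correction of an approximate solution $u$
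reduces $\norm{f-g(u)}^2$ by a factor $1-\theta$, where $\theta\ge0$ is
invertible and independent of $u$. Repeating the correction does not in general
give a convergent sequence: in the sharp topology not even $2^{-n}$ tends to $0$.
However, the hypothesis on the range says that the distance $d$ from $f$ to
$g(\G)$ exists, and a single correction then gives $d^2\le(1-\theta)d^2$, that
is, $d=0$.

Both ingredients have classical sources. The estimate for the correction is
Zarantonello's \cite{Z}, and it underlies the contraction argument of Lions and
Stampacchia \cite{LS}. It is applied to representatives in
\cite[Theorem 7.5]{GV}. Minimizing the displacement of a contraction, rather than
following one orbit, is an idea from alternative proofs of Banach's fixed point
theorem \cite{BW,JK}. What we add is the observation that an edged range is
exactly what this idea needs in order to work over $\wt{\R}$, where iteration
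fails.

The paper is organized as follows. Section \ref{sec_basic} contains the
definitions. In Section \ref{sec_LM} we prove the theorem, for real and complex
scalars at once, and construct a coercive operator which is not surjective.
Section \ref{sec_var} is a complement on basic forms, the case needed for the
obstacle and Dirichlet problems of \cite{GV}. It derives Propositions 6.4 and 7.3
and Theorem 7.5 of \cite{GV} from one argument on representatives. We do not
revisit \cite[Theorem 7.1]{GV} on symmetric forms, whose proof is already direct.

\section{Basic notions}
\label{sec_basic}

The definitions in this section are those of \cite{G,GV}. Throughout, $\K$ stands
for $\R$ or $\C$.

\subsection{Generalized numbers}

A net $(u_\eps)_{\eps\in(0,1]}$ in a normed space $E$ is \emph{moderate} if
$\norm{u_\eps}=O(\eps^{-N})$ for some $N\in\N$, and \emph{negligible} if
$\norm{u_\eps}=O(\eps^{q})$ for all $q\in\N$, as $\eps\to0$. Moderate nets modulo
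negligible ones form the space $\G_E$. We put $\wt{\K}=\G_\K$ and
$\rho=[(\eps)_\eps]$.

The ring $\wt{\R}$ is partially ordered: $r\le s$ means that $r_\eps\le s_\eps$
for suitable representatives and all $\eps$. Conjugates, real parts, absolute
values and square roots of nonnegative numbers are taken on representatives. The
\emph{sharp topology} on $\wt{\K}$ is the ring topology of the ultrametric
$|z-z'|_\esp$, where
\[
|z|_\esp=\exp\big(-\sup\{b\in\R:\ |z_\eps|=O(\eps^b)\}\big).
\]
Thus $z_n\to0$ if and only if, for each $q\in\N$, we have $|z_n|\le\rho^q$ for all
large $n$. The following rules are read off from representatives.
\begin{itemize}
\item[(R1)] $[(r_\eps)_\eps]\ge0$ if and only if the negative part of
$(r_\eps)_\eps$ is negligible. Hence $r\ge0$ as soon as $r\ge-\rho^q$ for all $q$,
and the relation $\le$ passes to limits.
\item[(R2)] A number $r\ge0$ is invertible if and only if $r\ge\rho^m$ for some
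$m\in\N$. In that case $r^{-1}\ge0$.
\item[(R3)] For $r,s\ge0$ the inequalities $r\le s$ and $r^2\le s^2$ are
equivalent and imply $|r|_\esp\le|s|_\esp$. Moreover $|r^2|_\esp=|r|_\esp^2$, so
$r^2=0$ only for $r=0$.
\end{itemize}

\subsection{Hilbert $\wt{\K}$-modules and edged subsets}

A \emph{scalar product} on a $\wt{\K}$-module $\G$ is a map
$\inner{\cdot}{\cdot}:\G\times\G\to\wt{\K}$ which is $\wt{\K}$-linear in the
first variable and satisfies $\inner{u}{v}=\overline{\inner{v}{u}}$ and
$\inner{u}{u}\ge0$, with $\inner{u}{u}=0$ only for $u=0$. We write
$\norm{u}=\inner{u}{u}^{1/2}$. Then $\norm{\lambda u}=|\lambda|\,\norm{u}$ for
$\lambda\in\wt{\K}$, and
\begin{equation}
\label{square}
\norm{v-tw}^2=\norm{v}^2-2t\Re\inner{v}{w}+t^2\norm{w}^2,\qquad t\in\wt{\R}.
\end{equation}
Let $\mP(u)=\big|\norm{u}\big|_\esp$. Adding the cases $t=\pm1$ of \eqref{square}
gives $\norm{v+w}^2\le2\norm{v}^2+2\norm{w}^2$, so $\mP(u-v)$ is an ultrametric on
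$\G$ by (R3). In this metric, $u_n\to u$ means that $\norm{u_n-u}\to0$ in
$\wt{\R}$.

\begin{definition}
A Hilbert $\wt{\K}$-module is a $\wt{\K}$-module $\G$ with a scalar product whose
metric is complete. A nonempty set $C\subseteq\G$ is \emph{reachable} from
$f\in\G$ if there are $d\in\wt{\R}$ and a sequence $(w_n)_n$ in $C$ such that
\[
d\le\norm{f-w}\quad\text{for all }w\in C,\qquad\text{and}\qquad\norm{f-w_n}\to d.
\]
It is \emph{edged} if this holds for every $f\in\G$.
\end{definition}

In the language of \cite{GV}, $d$ is the close infimum of
$\{\norm{f-w}:w\in C\}$. By (R1), $d\ge0$.

\section{The Lax-Milgram theorem}
\label{sec_LM}

We call a sesquilinear form $a$ on $\G$ \emph{coercive} if there is an invertible
$\alpha\ge0$ in $\wt{\R}$ such that
\begin{equation}
\label{coercive}
\Re a(v,v)\ge\alpha\norm{v}^2\qquad\text{for all }v\in\G.
\end{equation}
This is implied by the condition $a(v,v)\ge\alpha\norm{v}^2$ of
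\cite[Definition 6.1]{GV}. The next statement therefore contains
\cite[Theorem 6.2]{GV}.

\begin{theorem}
\label{theo_LM}
Let $\G$ be a Hilbert $\wt{\K}$-module and $g:\G\to\G$ a continuous
$\wt{\K}$-linear map such that $a(u,v)=\inner{u}{g(v)}$ is coercive. If $g(\G)$
is reachable from $f\in\G$, then there is a unique $u\in\G$ with
\[
a(v,u)=\inner{v}{f}\qquad\text{for all }v\in\G.
\]
In particular, if $g(\G)$ is edged, this is the case for every $f\in\G$.
\end{theorem}

\begin{proof}
Taking $v=g(u)-f$, we see that the problem is equivalent to $g(u)=f$.

By continuity at $0$ there is $m\in\N$ such that $\norm{w}\le\rho^m$ implies
$\norm{g(w)}\le1$. We apply this to $w=\rho^m(\norm{v}+\rho^q)^{-1}v$ and let
$q\to\infty$. This gives $\norm{g(v)}\le M\norm{v}$ for all $v\in\G$, with
$M=\rho^{-m}$.

By \eqref{square} and \eqref{coercive}, for all $v\in\G$ and $t\ge0$,
\[
0\le\norm{v-tg(v)}^2\le(1-2t\alpha)\norm{v}^2+t^2\norm{g(v)}^2.
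\]
The choices $t=\alpha^{-1}$ and $t=\tau:=\alpha M^{-2}$ yield, respectively,
\begin{gather}
\alpha\norm{v}\le\norm{g(v)},\label{below}\\
\norm{v-\tau g(v)}^2\le(1-\tau\alpha)\norm{v}^2.\label{step}
\end{gather}

By reachability there are a lower bound $d\ge0$ of $\{\norm{f-g(v)}:v\in\G\}$ and
elements $u_n\in\G$ whose residuals $r_n=f-g(u_n)$ satisfy $\norm{r_n}\to d$. By
\eqref{step},
\[
d^2\le\norm{f-g(u_n+\tau r_n)}^2=\norm{r_n-\tau g(r_n)}^2
\le(1-\tau\alpha)\norm{r_n}^2.
\]
In the limit we get $\tau\alpha\,d^2\le0$. As $\tau\alpha$ is nonnegative and
invertible, $d=0$, which means that $g(u_n)\to f$. By \eqref{below},
$\norm{u_n-u_k}\le\alpha^{-1}\norm{g(u_n)-g(u_k)}$, so $(u_n)_n$ is a Cauchy
sequence. Its limit $u$ satisfies $g(u)=f$. Uniqueness follows from
\eqref{below}.
\end{proof}

The rescaling which produces $M$ and the final Cauchy argument are standard, and
appear in Proposition 1.7 and Theorem 6.2 of \cite{GV}.

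\begin{remark}
Since the proof does not use that $g(\G)$ is a submodule, it extends to the
nonlinear maps considered in \cite{Z}. Suppose that $g:\G\to\G$ satisfies
\[
\Re\inner{x-y}{g(x)-g(y)}\ge\alpha\norm{x-y}^2,\qquad
\norm{g(x)-g(y)}\le M\norm{x-y}
\]
for all $x,y\in\G$, with invertible $\alpha,M\ge0$. Then \eqref{below} and
\eqref{step} hold with $x-y$ and $g(x)-g(y)$ in place of $v$ and $g(v)$. Taking
$x=u_n+\tau r_n$ and $y=u_n$ in \eqref{step} and dividing by $\tau^2$, we again
get $\norm{f-g(u_n+\tau r_n)}^2\le(1-\tau\alpha)\norm{r_n}^2$. As before,
$g(u)=f$ has a unique solution whenever $g(\G)$ is reachable from $f$.
\end{remark}

If $g(u)=f$ has a solution, then $g(\G)$ is reachable from $f$ with $d=0$. So
reachability is necessary in Theorem \ref{theo_LM}. We now show that it does not
follow from the other hypotheses. In particular, no argument using only
\eqref{step} and completeness, such as iteration, can prove the theorem. We use
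the fact that for a Hilbert space $H$ the module $\G_H$, with
$\inner{u}{v}=[(\inner{u_\eps}{v_\eps})_\eps]$, is complete
\cite[Proposition 3.4]{G}.

\begin{example}
Let $H=\ell^2$, with standard basis $(e_k)_{k\ge0}$ and shift $Se_k=e_{k+1}$. We
embed $H$ in $\G_H$ by constant nets and put
\[
\G=\{u\in\G_H:\ \inner{u}{e_k}\to0\text{ in }\wt{\K}\text{ as }k\to\infty\}.
\]
Since $|\inner{u-u'}{e_k}|\le\norm{u-u'}$ for all $k$, the submodule $\G$ is
closed, and hence is a Hilbert $\wt{\K}$-module. The operator $g=5I-2S-2S^*$ acts
continuously on $\G_H$ through representatives, and
$\inner{u}{g(u)}\ge\norm{u}^2$. In particular it is injective on $\G_H$. It maps
$\G$ into $\G$ because, with $e_{-1}=0$,
\[
\inner{g(u)}{e_k}=5\inner{u}{e_k}-2\inner{u}{e_{k-1}}-2\inner{u}{e_{k+1}}.
\]
The same formula shows that $x=(2^{-k})_{k\ge0}\in H$ satisfies
$g(x)=4e_0\in\G$. But $x\notin\G$, since $|2^{-k}|_\esp=1$ for every $k$. Thus
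$g:\G\to\G$ is continuous, self-adjoint and coercive, and $4e_0\notin g(\G)$.
\end{example}

\section{Variational problems for basic forms}
\label{sec_var}

Let $H$ be a Hilbert space over $\K$. A sesquilinear form or a linear functional
on $\G_H$ is \emph{basic} if it is given on representatives by a net of
continuous sesquilinear forms, respectively linear functionals, on $H$ whose
norms are moderate. For subsets $C_\eps\subseteq H$, the \emph{internal set}
$[(C_\eps)_\eps]$ consists of the elements of $\G_H$ having a representative with
$u_\eps\in C_\eps$ for all small $\eps$.

For such data no hypothesis on the range is needed, because one can iterate in
$H$ for each fixed $\eps$. This is the method of \cite{LS}, as adapted in
\cite[Lemma 6.3, Theorem 7.5]{GV}. We shorten that adaptation by obtaining
moderateness from the usual energy estimate and by avoiding projections in
$\G_H$. Besides the Riesz representation theorem and Banach's fixed point theorem
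in $H$, we use one classical fact: the nearest point map $P$ onto a nonempty
closed convex set $K\subseteq H$ is $1$-Lipschitz and satisfies
$\Re\inner{x-Py}{y-Py}\le0$ for $x\in K$ and $y\in H$.

\begin{theorem}
\label{theo_var}
Let $a$ be a basic coercive sesquilinear form and $f$ a basic functional on
$\G_H$. Let $C=[(C_\eps)_\eps]$ be nonempty, with all $C_\eps$ convex. Then there
is a unique $u\in C$ such that
\[
\Re a(v-u,u)\ge\Re f(v-u)\qquad\text{for all }v\in C.
\]
\end{theorem}

\begin{proof}
Write representatives of $a$ and $f$ as $a_\eps(x,y)=\inner{x}{g_\eps y}$ and
$f_\eps(x)=\inner{x}{c_\eps}$, where $(\norm{g_\eps})_\eps$ and
$(\norm{c_\eps})_\eps$ are moderate. Choose $m\in\N$ with $\alpha\ge2\rho^m$. For
all small $\eps$,
\begin{equation}
\label{coercive_eps}
\Re\inner{x}{g_\eps x}\ge\eps^m\norm{x}^2\qquad\text{for all }x\in H.
\end{equation}
Otherwise \eqref{coercive_eps} fails for unit vectors $x_\eps$ along a sequence
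of values of $\eps$ tending to $0$. Put $x_\eps=0$ for the other values. The net
$\Re\inner{x_\eps}{g_\eps x_\eps}-2\eps^m\norm{x_\eps}^2$ represents a nonnegative
number by \eqref{coercive}, but is below $-\eps^m$ along the sequence. This
contradicts (R1).

Fix $w=[(w_\eps)_\eps]\in C$, with $w_\eps\in C_\eps$ for small $\eps$. For small
$\eps$, let $P_\eps$ be the nearest point map onto $\overline{C_\eps}$. By
\eqref{coercive_eps} and the computation giving \eqref{step}, there is a real
$\tau_\eps>0$ with $\norm{I-\tau_\eps g_\eps}<1$. Hence the map
$x\mapsto P_\eps(x-\tau_\eps(g_\eps x-c_\eps))$ has a fixed point
$u_\eps\in\overline{C_\eps}$, and
\begin{equation}
\label{vi_eps}
\Re\inner{x-u_\eps}{g_\eps u_\eps-c_\eps}\ge0\qquad\text{for all }x\in C_\eps.
\end{equation}
From \eqref{coercive_eps} and from \eqref{vi_eps} with $x=w_\eps$ we get
\[
\eps^m\norm{w_\eps-u_\eps}^2
\le\Re\inner{w_\eps-u_\eps}{g_\eps w_\eps-g_\eps u_\eps}
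\le\Re\inner{w_\eps-u_\eps}{g_\eps w_\eps-c_\eps}.
\]
So $\norm{w_\eps-u_\eps}\le\eps^{-m}\norm{g_\eps w_\eps-c_\eps}$, and
$(u_\eps)_\eps$, extended by $0$ to the remaining $\eps$, is moderate. Its class
$u$ lies in $C$, since for small $\eps$ there is a point of $C_\eps$ within
$\eps^{1/\eps}$ of $u_\eps$. By \eqref{vi_eps}, $u$ is a solution.

If $u'$ is another solution, we test each inequality with the other solution and
add. This gives $\alpha\norm{u-u'}^2\le\Re a(u-u',u-u')\le0$, so $u=u'$.
\end{proof}

For $\K=\R$, Theorem \ref{theo_var} applied to the form $(u,v)\mapsto a(v,u)$ is
\cite[Theorem 7.5]{GV}, which includes \cite[Proposition 7.3]{GV}. For $C=\G_H$,
the choices $v=u\pm z$, and $v=u\pm iz$ if $\K=\C$, show that the inequality is
equivalent to $a(z,u)=f(z)$ for all $z\in\G_H$. This gives
\cite[Proposition 6.4]{GV}.

\begin{thebibliography}{9}

\bibitem{BW}
D.~W. Boyd and J.~S.~W. Wong.
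Another proof of the contraction mapping principle.
\emph{Canad. Math. Bull.}, 11:605--606, 1968.

\bibitem{EFMM}
R.~Eskandari, M.~Frank, V.~M. Manuilov and M.~S. Moslehian.
Extensions of the Lax-Milgram theorem to Hilbert $C^*$-modules.
arXiv:1905.00077, 2019.

\bibitem{G}
C.~Garetto.
Topological structures in Colombeau algebras: topological $\wt{\C}$-modules and
duality theory.
\emph{Acta Appl. Math.}, 88:81--123, 2005.

\bibitem{GV}
C.~Garetto and H.~Vernaeve.
Hilbert $\wt{\C}$-modules: structural properties and applications to variational
problems.
\emph{Trans. Amer. Math. Soc.}, 363:2047--2090, 2011.
Statements are cited by their numbers in arXiv:0707.1104.

\bibitem{JK}
J.~E. Joseph and M.~H. Kwack.
Alternative approaches to proofs of contraction mapping fixed point theorems.
\emph{Missouri J. Math. Sci.}, 11:167--175, 1999.

\bibitem{LM}
P.~D. Lax and A.~N. Milgram.
Parabolic equations.
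In \emph{Contributions to the theory of partial differential equations},
Ann. of Math. Studies 33, pages 167--190. Princeton University Press, 1954.

\bibitem{LS}
J.-L. Lions and G.~Stampacchia.
Variational inequalities.
\emph{Comm. Pure Appl. Math.}, 20:493--519, 1967.

\bibitem{Z}
E.~H. Zarantonello.
\emph{Solving functional equations by contractive averaging}.
Technical Summary Report 160, Mathematics Research Center, Madison, Wisconsin,
1960.

\end{thebibliography}

\end{document}
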